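\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rb}{\overline R}
\newcommand{\Rs}{R^{\sharp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
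\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HS}{HS}

\begin{document}

\title[Tight Hilbert coefficients]{Tight Hilbert coefficients of arbitrary parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be an excellent reduced equidimensional local ring of prime characteristic and dimension $d\ge2$. Dubey, Quy and Verma computed the tight Hilbert coefficients $e_i^*(Q)$ when $Q$ is generated by parameter test elements. We give formulas that hold for every parameter ideal. For instance, if $R$ is complete and normal, then $e_1^*(Q)=-e_1(Q;\tau)$, where $\tau$ is the parameter test module. This is the first term of a reciprocity law for the whole tight Hilbert series. We show that the local cohomology expression of Dubey, Quy and Verma for $e_1^*(Q)$, evaluated on the $S_2$-ification, is always the supremum of $e_1^*(Q)$, and we determine the ideals for which their local cohomology formulas hold. We also characterize the numerical functions that occur as tight Hilbert functions of parameter ideals.
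\end{abstract}

\maketitle

\section{Introduction}

In a generalized Cohen-Macaulay ring, local cohomology bounds the Hilbert function of every parameter ideal, and determines it for standard parameter ideals \cite{T86}. Goel, Mukundan and Verma \cite{GMV} began the parallel study in which the powers of an ideal are replaced by their tight closures. Let $(R,\fm,k)$ be a complete reduced equidimensional local ring of characteristic $p>0$ and dimension $d\ge2$. Excellent rings reduce to this case by completion, see Section \ref{sec:prel}. For a parameter ideal $Q$, the \emph{tight Hilbert function} is $H_Q^*(n)=\ell(R/(Q^n)^*)$, and the \emph{tight Hilbert coefficients} are defined by
$$H^*_Q(n)=\sum_{i=0}^d(-1)^ie_i^*(Q)\binom{n+d-1-i}{d-i}\qquad\text{for } n\gg0 .$$
Here $e_0^*(Q)$ is the multiplicity $e_0(Q)$. Put $h^j=\ell(H^j_\fm(R))$ for $j<d$, put $h^d=\ell(0^*_{H^d_\fm(R)})$, and let
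$$b_i=\sum_{j=2}^{d-i+1}\binom{d-i-1}{j-2}h^j\quad(1\le i\le d-1),\qquad b_d=h^1.$$
In this notation the main theorem of \cite{DQV} reads as follows.

\begin{theorem}[Dubey--Quy--Verma {\cite[Theorem 4.5]{DQV}}]\label{thm:DQV}
Suppose that the parameter ideal $Q$ is generated by parameter test elements. Then\\
{\rm (1)} $e_1^*(Q)=e_0(Q)-\ell(R/Q^*)+e_1(Q)$, and $e_i^*(Q)=e_i(Q)+e_{i-1}(Q)$ for $2\le i\le d$;\\
{\rm (2)} $e_i^*(Q)=(-1)^{i-1}b_i$ for $1\le i\le d$.
\end{theorem}

Such an ideal exists only if $R$ is F-rational on the punctured spectrum. Even in a normal hypersurface, both parts can fail for other parameter ideals (Example \ref{ex:double}). For arbitrary $Q$, the earlier work known to us gives inequalities, criteria for F-rationality, and computations in special rings \cite{GMV,DMV}. Ma and Quy \cite{MQ24} proved that $e_1^*(Q)\ge0$. Huong, Long and Quy \cite[Lemma 3.2]{HLQ} proved that $e_1^*(Q)\ge e_0(Q)-\ell(R/Q^*)+e_1(Q)$, and further lower bounds were given by Puthenpurakal and Sahoo \cite{PS}. This leaves the following question.

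\begin{question}
What replaces Theorem \ref{thm:DQV} for an arbitrary parameter ideal? For which ideals do its formulas hold unchanged?
\end{question}

Our main theorem answers the first part. Let $\omega$ be the canonical module of $R$. Let $\tau\subseteq\omega$ be Smith's \emph{parameter test module} \cite{Sm95}, the annihilator of $0^*_{H^d_\fm(R)}$ under Matlis duality. Write $\Rb$ for the normalization of $R$. For a finite module $L$ of dimension less than $d$, put $e'(Q;L)=\lim_n (d-1)!\,\ell(L/Q^nL)/n^{d-1}$.

\begin{theorem}\label{thm:main}
Let $Q$ be any parameter ideal of $R$.\\
{\rm (1)} If $k$ is infinite, then $Q$ has generators $x_1,\dots,x_d$ such that, with $Q_s=(x_1,\dots,x_{d-1},x_d^s)$,
$$e_1^*(Q)=e_0(Q_s)-\ell(R/Q_s^*)+e_1(Q)\qquad\text{for all } s\gg0 .$$
{\rm (2)} $e_1^*(Q)=e'(Q;\Rb/R)-e_1(Q;\tau)$. In particular, $e_1^*(Q)=-e_1(Q;\tau)$ if $R$ is normal.\\
{\rm (3)} For $1\le j\le d$,
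$$e_j^*(Q)=(-1)^j\sum_{i=1}^j\binom{j-1}{i-1}e_i(Q;\tau)-\varepsilon_j(Q).$$
Here $\varepsilon_j(Q)$ is the alternating sum \eqref{eq:eps}, which comes from $\Rb/R$ and from the local cohomology of the Rees module $\cT=\bigoplus_{n\in\mathbb Z}Q^n\tau\, t^n$. It vanishes if $R$ is normal and $\cT$ is Cohen-Macaulay at all primes of $R[Qt,t^{-1}]$ of height at most $j$.
\end{theorem}

The term $\varepsilon_j(Q)$ cannot be dropped in general, even for normal rings (Example \ref{ex:double}).

We now describe the contents of the paper. Section \ref{sec:prel} collects the results that we quote. In Section \ref{sec:function} we construct a local ring $\Rs$, independent of $Q$, whose ordinary Hilbert functions determine the tight Hilbert functions of all parameter ideals of $R$. The construction also leads to a Macaulay-type theorem. For a monomial ideal $I$, let $\mu_I(n)$ be the number of monomials in $I$ of degree less than $n$.

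\begin{theorem}\label{thm:macaulay}
Fix $p$ and $d\ge2$. A function $H\colon\mathbb N\to\mathbb N$ is the tight Hilbert function of a parameter ideal in some complete reduced equidimensional local ring of characteristic $p$ and dimension $d$ if and only if
$$H=\mu_{I_1}+\dots+\mu_{I_e}$$
for some $e\ge1$ and some nonzero monomial ideals $I_1,\dots,I_e$ in $d$ variables with $I_1=(1)$. The number $e$ is then the multiplicity of the parameter ideal.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:coeff}. In Section \ref{sec:equality} we turn to the second part of the question. Set
$$\delta_Q(n)=e_0(Q)\binom{n+d-1}{d}-H_Q^*(n),\qquad \beta(n)=\sum_{i=1}^db_i\binom{n+d-1-i}{d-i}.$$
Thus $\delta_Q(1)=e_0(Q)-\ell(R/Q^*)$ and $\beta(1)=\sum_{j=1}^d\binom{d-1}{j-1}h^j$.

\begin{theorem}\label{thm:range}
Suppose that $R$ is F-rational on the punctured spectrum, and let $Q$ be any parameter ideal.\\
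{\rm (1)} $\delta_Q(n)\le\beta(n)$ for all $n\ge1$, and $e_1^*(Q)\le b_1$. Equality holds throughout if $Q$ lies in a sufficiently high power of $\fm$.\\
{\rm (2)} The formulas $e_i^*(Q)=(-1)^{i-1}b_i$ hold for all $1\le i\le d$ if and only if $e_1^*(Q)=b_1$.\\
{\rm (3)} If $\delta_Q(1)=\beta(1)$, then $\delta_Q(n)=\beta(n)$ and $(Q^{n+1})^*=Q^nQ^*$ for all $n\ge1$, and all the formulas of Theorem \ref{thm:DQV} hold.\\
{\rm (4)} If $\depth R\ge2$, then $e_1^*(Q)=b_1$ if and only if $\delta_Q(1)=\beta(1)$.
\end{theorem}

Ideals generated by parameter test elements satisfy $\delta_Q(1)=\beta(1)$, by \cite[Theorem 4.3]{MQ22} and the proof of \cite[Theorem 4.5]{DQV}. Example \ref{ex:cubic} shows that other ideals can satisfy it too. The last theorem makes no assumption on the punctured spectrum.

\begin{theorem}\label{thm:sup}
Let $Q$ range over all parameter ideals of $R$.\\
{\rm (1)} If $S$ is the $S_2$-ification of $R$, then, in $\mathbb N\cup\{\infty\}$,
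$$\sup_Q e_1^*(Q)=\sum_{j=2}^{d-1}\binom{d-2}{j-2}\ell_R(H^j_\fm(S))+\ell(0^*_{H^d_\fm(R)}).$$
{\rm (2)} The following are equivalent: $R$ is F-rational on the punctured spectrum; only finitely many functions $\delta_Q$ occur; only finitely many tuples $(e_1^*(Q),\dots,e_d^*(Q))$ occur.\\
{\rm (3)} If $R$ is $S_2$, then $e_1^*(Q)$ is independent of $Q$ if and only if $\fm Q^*\subseteq Q$ for all $Q$.
\end{theorem}

Section \ref{sec:examples} contains the examples.

\subsection{Notation and conventions}
Unless stated otherwise, $R$ is as in the first paragraph. A parameter ideal is an ideal generated by a full system of parameters. We write $e_i(Q;L)$ for the ordinary Hilbert coefficients of a $d$-dimensional module $L$, normalized in the same way as the $e_i^*(Q)$, and $e_i(Q)$ when $L$ is the ring itself. Powers of an ideal with exponent at most $0$ are the unit ideal. We abbreviate $0^*_{H^d_\fm(R)}$ to $Z$, and $H^i(-)$ denotes local cohomology at the maximal ideal. Our general reference is \cite{BH}.

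\section{Preliminaries}\label{sec:prel}

\subsection{Tight closure of parameter ideals}
Let $R^+$ be the product of the absolute integral closures of the domains $R/\fp$, where $\fp$ runs over the minimal primes. Then $\Rb\subseteq R^+$, and $IR^+\cap R\subseteq I^*\subseteq\overline I$ for every ideal $I$. Membership in $I^*$ can be tested modulo the minimal primes.

\begin{theorem}\label{thm:tc}
Let $x_1,\dots,x_d$ be a system of parameters of $R$, and let $Q$ be the ideal they generate.\\
{\rm (1) \cite[Theorem 1.1]{HH92}} The $x_i$ form a regular sequence on $R^+$.\\
{\rm (2) \cite[Proposition 3.3, Theorem 5.1]{Sm94}} $Q^*=QR^+\cap R$, and $Z$ is the kernel of $H^d_\fm(R)\to H^d_\fm(R^+)$. An element $r$ lies in $Q^*$ if and only if $[r/(x_1\cdots x_d)]\in Z$.\\
{\rm (3) \cite{GN01}} $R$ is F-rational if and only if $e_0(Q)=\ell(R/Q^*)$.\\
{\rm (4) \cite[Theorem 1.1]{GN02}} $R$ is F-rational on the punctured spectrum if and only if all the $h^j$ are finite.
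\end{theorem}

The completion of an excellent reduced equidimensional local ring is reduced and equidimensional. The parameter ideals of the two rings correspond bijectively, and tight closure of $\fm$-primary ideals commutes with completion \cite[Proposition 10.3.18]{BH}. So completion changes neither the functions $H_Q^*$ nor the numbers $h^j$. Our results therefore apply to excellent rings, with $\tau$, $\Rb$ and $S$ formed over the completion.

For $\alpha\in\mathbb N^d$ put $Q(\alpha)=(x_1^{\alpha_1+1},\dots,x_d^{\alpha_d+1})$. The first part of the next lemma is the parametric decomposition of \cite{HRS}. It was applied to big Cohen-Macaulay algebras in \cite{MQ24}.

\begin{lemma}\label{lem:decomp}
{\rm (1)} If $x_1,\dots,x_d$ is a regular sequence in every order in a ring $B$, then $Q^nB=\bigcap_{|\alpha|<n}Q(\alpha)B$.\\
{\rm (2)} For a parameter ideal $Q$ of $R$, we have $(Q^n)^*=\bigcap_{|\alpha|<n}Q(\alpha)^*$. If $R$ is F-rational, then $(Q^n)^*=Q^n$.
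\end{lemma}

\begin{proof}
(1) The inclusion $\subseteq$ is clear. Let $b\in Q^mB\setminus Q^{m+1}B$ with $m<n$. Write $b=\sum_{|\alpha|=m}c_\alpha x^\alpha$, and choose $\alpha$ with $c_\alpha\notin QB$. All other monomials of degree $m$ lie in $Q(\alpha)$, and $Q(\alpha)B:x^\alpha=QB$. Hence $b\notin Q(\alpha)B$.

(2) By (1) and Theorem \ref{thm:tc},
$$(Q^n)^*\subseteq\bigcap_{|\alpha|<n} Q(\alpha)^*=\bigcap_{|\alpha|<n} Q(\alpha)R^+\cap R=Q^nR^+\cap R\subseteq(Q^n)^*.$$
If $R$ is F-rational, it is Cohen-Macaulay, and (1) applies with $B=R$.
\end{proof}

\subsection{Ordinary Hilbert functions of parameter ideals}
Let $D$ be any complete local ring of dimension $d\ge2$, and let $\fQ$ denote a parameter ideal of $D$. Put
$$\Delta_\fQ(n)=\ell(D/\fQ^n)-e_0(\fQ)\binom{n+d-1}{d}.$$
The ring $D$ is \emph{generalized Cohen-Macaulay} if $H^j(D)$ has finite length for all $j<d$. In that case set
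$$\gamma_i(D)=\sum_{j=1}^{d-i}\binom{d-i-1}{j-1}\ell(H^j(D))\quad(1\le i\le d-1),\qquad\gamma_d(D)=\ell(H^0(D)).$$
The ideal $\fQ$ is then called \emph{standard} if $\Delta_\fQ(1)=\sum_i\gamma_i(D)$.

\begin{theorem}\label{thm:gcm}
Suppose that $D$ is generalized Cohen-Macaulay.\\
{\rm (1) \cite[Lemma 1.5, Theorem 4.1, Corollary 4.2]{T86}} For all $n\ge1$,
$$\Delta_\fQ(n)\le\sum_{i=1}^d\gamma_i(D)\binom{n+d-1-i}{d-i},$$
with equality if $\fQ$ is standard. All parameter ideals in a sufficiently high power of the maximal ideal are standard.\\
{\rm (2) \cite[Corollary 3.3, Theorem 3.4]{T86}} $\fQ$ is standard if and only if the natural map from Koszul cohomology $H^i(\fQ;D)\to H^i(D)$ is surjective for all $i<d$.\\
{\rm (3) \cite[Theorem 2.1]{GO10}} If $\depth D>0$ and $e_1(\fQ)=-\gamma_1(D)$, then $\fQ$ is standard.\\
{\rm (4) \cite{LT}} There is an $n_0$, independent of $\fQ$, such that $\Delta_\fQ(n)$ is polynomial for $n\ge n_0$.
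\end{theorem}

\begin{theorem}\label{thm:finite}
{\rm (1) \cite{MSV}} One always has $e_1(\fQ)\le0$.\\
{\rm (2) \cite[Lemma 4.1]{GGHOPV}} If $D$ is unmixed and $e_1(\fQ)$ takes only finitely many values, then $D$ is generalized Cohen-Macaulay.\\
{\rm (3) \cite{GO11}} $D$ is generalized Cohen-Macaulay if and only if $(e_1(\fQ),\dots,e_d(\fQ))$ takes only finitely many values.
\end{theorem}

If $U$ is an ideal of $D$ whose dimension as a module is less than $d$, the Artin--Rees lemma gives
\begin{equation}\label{eq:AR}
e_1(\fQ)=e_1(\fQ;D/U)-e'(\fQ;U).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $(D,\fn)\to D'$ be a surjection of local rings of dimension $d$, and let $c\ge1$. Every system of parameters of $D'$ in $\fn^cD'$ lifts to a system of parameters of $D$ in $\fn^c$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel, and choose lifts $y_1,\dots,y_d\in\fn^c$. Suppose that $y_1,\dots,y_{i-1}$ is part of a system of parameters. Since $D/((y_1,\dots,y_i)+K)$ has dimension $d-i$, no prime of dimension $d-i+1$ over $(y_1,\dots,y_{i-1})$ contains $(y_i)+K\cap\fn^c$. By the coset form of prime avoidance, we can add an element of $K\cap\fn^c$ to $y_i$ so that it avoids all these primes.
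\end{proof}

\section{The tight Hilbert function of a parameter ideal}\label{sec:function}

Write $R$ as a quotient of a complete regular local ring, and factor out a maximal regular sequence in the defining ideal. This gives $R=A/\mathfrak a$, where $A$ is a complete Gorenstein local ring of dimension $d$. We identify
$$\omega=\Hom_A(R,A)=(0:_A\mathfrak a),$$
so that $\tau$ is an ideal of $A$. Fix generators $a_1,\dots,a_\nu$ of $\tau$, and define
$$\varphi\colon R\to A^\nu,\quad r\mapsto(ra_1,\dots,ra_\nu),\qquad C=\coker\varphi .$$
Embeddings in maximal Cohen-Macaulay modules were used to study $e_1$ in \cite{GHV}. Our module $C$ is a finitely generated substitute for the module $R^+/R$ that appears in \cite{MQ22}.

\begin{proposition}\label{prop:embed}
Let $\fq$ be a parameter ideal of $A$ and let $Q=\fq R$. Then for all $n$,
$$(Q^n)^*=\varphi^{-1}(\fq^nA^\nu)=\{r\in R: r\tau\subseteq\fq^n\}.$$
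Moreover, $\varphi$ is injective, and the kernel of $H^d(\varphi)$ is $Z$.
\end{proposition}

\begin{proof}
By local duality, the pairing
$$\Hom_A(R,A)\times H^d(R)\to H^d(A),\qquad(\psi,\eta)\mapsto H^d(\psi)(\eta),$$
makes $\omega$ and $H^d(R)$ Matlis dual to each other. Since $\tau$ is the annihilator of $Z$, the annihilator of $\tau$ is $Z$. That is, $\ker H^d(\varphi)=Z$.

Let $\fq=(y_1,\dots,y_d)$, and let $x_i$ be the image of $y_i$ in $R$. By Theorem \ref{thm:tc}(2), $r\in Q^*$ if and only if $H^d(\varphi)$ kills $[r/(x_1\cdots x_d)]$. This means that $[\varphi(r)/(y_1\cdots y_d)]=0$ in $H^d(A^\nu)$. As $A$ is Cohen-Macaulay, it is equivalent to $\varphi(r)\in\fq A^\nu$. This proves the case $n=1$ for every $\fq$. Apply it to each $\fq(\alpha)$, and use Lemma \ref{lem:decomp} in $R$ and in $A$:
$$(Q^n)^*=\bigcap_{|\alpha|<n}\varphi^{-1}(\fq(\alpha)A^\nu)=\varphi^{-1}(\fq^nA^\nu).$$
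Finally, $\ker\varphi\subseteq\bigcap_n\overline{Q^n}=0$ because $R$ is reduced.
\end{proof}

Let $\Rs=A\ltimes C$ be the idealization. It is a complete local ring of dimension $d$, with surjections $\Rs\to A\to R$. By Lemma \ref{lem:lift}, every parameter ideal of $R$ is the image of a parameter ideal $\fq$ of $A$, and hence of the parameter ideal $\fq\Rs$ of $\Rs$.

\begin{theorem}\label{thm:transfer}
{\rm (1)} As $A$-modules, $H^{j-1}(\Rs)\cong H^j(R)$ for $1\le j\le d-1$, and $H^{d-1}(\Rs)\cong Z$. Consequently $\Rs$ is generalized Cohen-Macaulay if and only if $R$ is F-rational on the punctured spectrum, and then $\gamma_i(\Rs)=b_i$ for all $i$.\\
{\rm (2)} Let $\fQ$ be any parameter ideal of $\Rs$, and let $Q=\fQ R$. Then $\delta_Q(n)=\Delta_\fQ(n)$ for all $n\ge1$. In particular, $e_i^*(Q)=-e_i(\fQ)$ for $1\le i\le d$.
\end{theorem}

\begin{proof}
(1) We have $H^i(A)=0$ for $i<d$, so $H^i(\Rs)=H^i(C)$ in that range. Now use the long exact sequence of
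\begin{equation}\label{eq:ses}
0\to R\to A^\nu\to C\to0,
\end{equation}
together with Proposition \ref{prop:embed} and Theorem \ref{thm:tc}(4).

(2) Put $\fq=\fQ A$. Let $\Lambda=\mathbb Z[Y_1,\dots,Y_d]$ act on $\Rs$ through $d$ generators of $\fQ$. The $Y_i$ form a regular sequence on the quotient $A$, and $\Lambda/(Y)^n$ is filtered by copies of $\Lambda/(Y)$. Hence $\Tor_1^\Lambda(\Lambda/(Y)^n,A)=0$, and the sequence $0\to C\to\Rs\to A\to0$ gives
$$\ell(\Rs/\fQ^n)=\ell(A/\fq^n)+\ell(C/\fq^nC).$$
By Proposition \ref{prop:embed}, the sequence
$$0\to R/(Q^n)^*\to(A/\fq^n)^\nu\to C/\fq^nC\to0$$
is exact. Therefore
$$H_Q^*(n)+\ell(\Rs/\fQ^n)=(\nu+1)\,\ell(A/\fq)\binom{n+d-1}{d}.$$
The leading terms show that $(\nu+1)\ell(A/\fq)=e_0(Q)+e_0(\fQ)$, and the assertion follows.
\end{proof}

To realize every function allowed by Theorem \ref{thm:macaulay}, we need a supply of F-rational hypersurfaces.

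\begin{lemma}\label{lem:hyp}
Let $A_0=k[[x_1,\dots,x_d]]$, and let $f$ be a form of degree $r\ge3$ with $f(0,\dots,0,x_d)=x_d^r$. For every $m\ge1$ there is an F-rational local $A_0$-algebra $T$ that is free of rank $m$ and admits an $A_0$-algebra map $T\to A_0/(f)$.
\end{lemma}

\begin{proof}
For $m=1$ take $T=A_0$. For $m\ge2$ take $T=A_0[y]/(y^m-x_1y-f)$, with the map $y\mapsto0$. Only F-rationality needs proof. With $v=y^{m-1}-x_1$ we have $T=k[[y,v,x_2,\dots,x_d]]/(yv-f)$. F-rationality deforms \cite[Theorem 4.2]{HH94}, so we may factor out the regular sequence $x_2,\dots,x_{d-1}$. Writing $x=x_d$, the equation takes the form
$$g=yv-x^rc(x)-ya-vb,$$
where $c(x)$ is a unit and $a,b\in(y,v,x)^s$ with $s=r-1\ge2$.

In the coordinates $y'=y-b$, $v'=v-a$, $x$ we have $g=y'v'-x^rc(x)-ab$. The term $ab$ has order at least $2s>r$. So $g$ again has the displayed form, with $s$ replaced by $2s-1>s$. These coordinate changes converge, and in the limit $g=yv-x^rc(x)$ with $c(x)$ a unit. The quotient is thus isomorphic to $k[[y,v,x]]/(yv-x^r)\cong k[[\xi^r,\eta^r,\xi\eta]]$. This ring is a direct summand of $k[[\xi,\eta]]$, so it is F-rational.
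\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macaulay}]
Let $Q=\fq R$, and put $V=(A/\fq)^\nu$. By Proposition \ref{prop:embed}, $\varphi$ induces an embedding of graded $\gr_\fq(A)$-modules
$$G^*=\bigoplus_{n\ge0}(Q^n)^*/(Q^{n+1})^*\hookrightarrow\gr_\fq(A^\nu)=V[X_1,\dots,X_d].$$
Take a composition series $(V_i)$ of $V$. The successive quotients of the filtration $G^*\cap V_i[X]$ are graded submodules of $k[X]$, that is, homogeneous ideals. Discard those that are zero, and let $I_1,\dots,I_e$ be the initial ideals of the others for some monomial order. Then $H_Q^*=\sum_j\mu_{I_j}$. Since $H^*_Q(1)>0$, some $I_j$ is the unit ideal. Since each $\mu_{I_j}(n)$ is asymptotic to $n^d/d!$, we have $e=e_0(Q)$.

For the converse we glue F-rational rings, as in \cite[Proposition 5.3]{DQV}. Suppose that $m\ge1$ of the given ideals are the unit ideal, and call the others $J_1,\dots,J_s$. View them in $(A_0,\fn)$, where $A_0=k[[x_1,\dots,x_d]]$ and $k$ is an infinite field of characteristic $p$. Choose a nonzero form $f$ of degree $r\ge3$ that lies in every $J_i$. After scaling and a linear change of variables, which preserves Hilbert functions, we may assume that $f(0,\dots,0,x_d)=x_d^r$. Take $T$ as in Lemma \ref{lem:hyp}, and define
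$$R=\{(b,c_1,\dots,c_s)\in T\times A_0^s:\ b\text{ and }c_i\text{ have the same image in }A_0/J_i\text{ for all }i\}.$$
This ring is reduced and finite over $A_0$. It is local because the $J_i$ are proper. It maps onto each of the $s+1$ factors, and these are its quotients by its minimal primes. In particular it is equidimensional of dimension $d$.

Let $Q=\fn R$. In each factor the powers of $Q$ are tightly closed, by Lemma \ref{lem:decomp}(2). Hence $(Q^n)^*=R\cap\fn^n(T\times A_0^s)$. The $A_0$-module $T\times A_0^s$ is free of rank $e=m+s$, and its quotient by $R$ is $\bigoplus_iA_0/J_i$. Therefore
$$H_Q^*(n)=e\,\ell(A_0/\fn^n)-\sum_{i=1}^s\ell\bigl(A_0/(J_i+\fn^n)\bigr)=\sum_{j=1}^e\mu_{I_j}(n).\qedhere$$
\end{proof}

The theorem contains the lower bound $H_Q^*(n)\ge\ell(R/Q^*)\binom{n+d-1}{d}$ of \cite[Theorem 3.2]{DQV} and the bound $\delta_Q(n)\ge0$ of \cite{MQ24}. For the rings considered here, part (1) of the next corollary removes the Cohen-Macaulay overring assumed in \cite[Theorem 3.5]{DQV}.

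\begin{corollary}
{\rm (1)} Let $Q$ be a parameter ideal. Then $R$ is F-rational if and only if $\delta_Q(n)=0$ for some $n\ge1$, if and only if $e_1^*(Q)=\dots=e_d^*(Q)=0$.\\
{\rm (2)} For fixed $p$ and $d$, a pair of integers $(a,b)$ equals $(e_1^*(Q),e_2^*(Q))$ for some $R$ and $Q$ if and only if $a\ge0$ and $b\le\binom a2$.
\end{corollary}

\begin{proof}
(1) The number $\delta_Q(n)$ is the sum over $j$ of the number of monomials of degree less than $n$ outside $I_j$. So each of the last two conditions says that every $I_j$ is the unit ideal, or equivalently that $\delta_Q(1)=0$. Apply Theorem \ref{thm:tc}(3).

(2) Write $I_j=g_jI_j'$, where $g_j$ is a monomial of degree $a_j$, and $I'_j$ is the unit ideal or has height at least two. For large $n$, the difference $\binom{n-a_j+d-1}{d}-\mu_{I_j}(n)$ is a polynomial of degree at most $d-2$. Its coefficient of $n^{d-2}/(d-2)!$ is an integer $c_j\ge0$. Hence
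$$e_1^*(Q)=\sum_ja_j,\qquad e_2^*(Q)=\sum_j\left[\binom{a_j}2-c_j\right]\le\binom{e_1^*(Q)}2.$$
Conversely, for $a,c\ge0$ the ideals $(1)$ and $X_1^a(X_1,X_2^c)$ give the pair $\bigl(a,\binom a2-c\bigr)$.
\end{proof}

\section{Tight Hilbert coefficients and the parameter test module}\label{sec:coeff}

Throughout this section $Q=\fq R$, where $\fq=(y_1,\dots,y_d)$ is a parameter ideal of $A$.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(1)}]
Since $k$ is infinite, we may choose the generators so that $y_1,\dots,y_{d-1}$ is a superficial sequence for $\fq$ on both $A$-modules $R$ and $\Rs$. Let $x_i$ be the image of $y_i$ in $R$. Put $J=(y_1,\dots,y_{d-1})$ and $\fq_s=J+(y_d^s)$.

Let $L$ be either $R$ or $\Rs$, and let $L'=L/(y_1,\dots,y_{d-2})L$. Every initial segment of a superficial sequence has Koszul homology of finite length in positive degrees. The long exact sequence of Koszul homology therefore gives
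$$\kappa(L):=\sum_{i\ge1}(-1)^{i-1}\ell(H_i(J;L))=\ell(0:_{L'}y_{d-1}).$$
The usual rules for reduction by superficial elements \cite[Proposition 1.2]{RV} give
$$e_0(\fq;L/JL)=e_0(\fq;L),\qquad e_1(\fq;L/JL)=e_1(\fq;L)-\kappa(L),$$
where the coefficients of $L/JL$ are taken in dimension one. On $L/JL$ the ideal $\fq$ acts as $(y_d)$. So $e_1(\fq;L/JL)=-\ell(H^0(L/JL))$. Since $e_0(\fq_s;L)=s\,e_0(\fq;L)$, we obtain, for $s\gg0$,
\begin{equation}\label{eq:sup}
\ell(L/\fq_sL)-e_0(\fq_s;L)=\ell(H^0(L/JL))=\kappa(L)-e_1(\fq;L).
\end{equation}

The generators of $J$ form a regular sequence on $A$. So \eqref{eq:ses} gives $H_{i+1}(J;\Rs)\cong H_i(J;R)$ for $i\ge1$, and it identifies $H_1(J;\Rs)$ with the kernel of $R/JR\to(A/J)^\nu$. This kernel has finite length, and $A/J$ has positive depth. Hence the kernel is $H^0(R/JR)$. By \eqref{eq:sup} for $L=R$,
$$\kappa(\Rs)=\ell(H^0(R/JR))-\kappa(R)=-e_1(Q).$$
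By Theorem \ref{thm:transfer}(2), equation \eqref{eq:sup} for $L=\Rs$ now reads $\delta_{Q_s}(1)=-e_1(Q)+e_1^*(Q)$.
\end{proof}

\begin{corollary}
Suppose that $R$ is Cohen-Macaulay and $k$ is infinite. With the generators chosen above,
$$e_1^*(Q)=\ell\bigl(0:_{Z}(x_1,\dots,x_{d-1})\bigr).$$
\end{corollary}

\begin{proof}
Here $e_1(Q)=0$ and $\delta_{Q_s}(1)=\ell(Q_s^*/Q_s)=\ell(0:_ZQ_s)$. Let $s\to\infty$.
\end{proof}

For the remaining parts we first compute the dual of $\tau$.

\begin{lemma}\label{lem:dual}
$\Hom_A(\tau,A)=\Rb$, acting by multiplication. Hence $\varphi$ extends to an embedding $\Rb\to A^\nu$ whose cokernel embeds in a free $A$-module.
\end{lemma}

\begin{proof}
Let $F$ be the total ring of fractions of $R$. The $R$-module $\omega$ is torsion-free of rank one. Its submodule $\tau$ is faithful, because $\varphi$ is injective. Therefore
$$\Hom_A(\tau,A)=\Hom_R(\tau,\omega)=\{f\in F:f\tau\subseteq\omega\}.$$

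The restriction map $\Hom_A(\Rb,A)\to\omega$ is Matlis dual to $H^d(R)\to H^d_\fm(\Rb)$. The kernel of the latter map lies in $Z$, since $\Rb\subseteq R^+$. Thus every $a\in\tau$ is the value at $1$ of an $A$-linear map $\Rb\to A$. This map has image in the torsion-free module $\omega$, so it is $f\mapsto fa$. Hence $\Rb\tau\subseteq\omega$.

Conversely, suppose that $f\tau\subseteq\omega$. Write $f=r/z_1$, where $z_1\in\fm$ is a nonzerodivisor. Extend $z_1$ to a system of parameters $z_1,\dots,z_d$ of $R$, and lift this system to $A$ by Lemma \ref{lem:lift}. As $r\tau\subseteq z_1\omega$, Proposition \ref{prop:embed} gives
$$r\in(z_1,z_2^j,\dots,z_d^j)^*\subseteq\overline{(z_1)+\fm^j}\qquad\text{for all }j\ge1.$$
The intersection of these integral closures is $\overline{(z_1)}$, by \cite[Corollary 6.8.5]{HS}. So $f\in\Rb$.

For the last assertion, apply $\Hom_A(-,A)$ to a presentation $A^{\nu'}\to A^\nu\to\tau\to0$.
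\end{proof}

Let $\cA=A[\fq t,t^{-1}]$ and $u=t^{-1}$. Then $P=\cA/u\cA=(A/\fq)[X_1,\dots,X_d]$. Both $P$ and $\cA[u^{-1}]=A[t,t^{-1}]$ are Gorenstein, so $\cA$ is Gorenstein, of dimension $d+1$. We write $\HS(-)$ for the Hilbert series of a finite graded $P$-module. For a finite graded $\cA$-module $W$, put
$$\chi(W)=\sum_{n\in\mathbb Z}\Bigl[\ell\bigl(\coker(W_{n+1}\xrightarrow{u}W_n)\bigr)-\ell\bigl(\ker(W_{n+1}\xrightarrow{u}W_n)\bigr)\Bigr]z^n .$$
This is additive on short exact sequences, and $(1-z)^d\chi(W)$ is a Laurent polynomial. Let $\varepsilon_j(W)$ be the coefficient of $(z-1)^j$ in the Taylor expansion of $(1-z)^d\chi(W)$ at $z=1$.

\begin{lemma}\label{lem:series}
{\rm (1)} If $W_\fp=0$ for all primes $\fp$ of $\cA$ of height at most $c$, then $\varepsilon_j(W)=0$ for $j\le c$.\\
{\rm (2)} If $G$ is a finite graded $P$-module with $\HS(G)=g(z)/(1-z)^d$, then
$$\sum_i(-1)^i\HS(\Ext^i_P(G,P))=\frac{g(z^{-1})}{(1-z)^d}.$$
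\end{lemma}

\begin{proof}
(1) By additivity we may assume that $W$ is a shift of $\cA/\fp$, where $\fp$ is a graded prime of height greater than $c$. We must show that $(1-z)^{c+1}$ divides $(1-z)^d\chi(W)$. If $u\in\fp$, then $W$ is a $P$-module of dimension at most $d-c$, and $\chi(W)=(1-z^{-1})\HS(W)$. If $u\notin\fp$, then $\chi(W)=\HS(W/uW)$, and $W/uW$ has dimension at most $d-c-1$. The claim follows in both cases.

(2) This is a standard duality formula. Both sides are additive in $G$, since $P$ has finite injective dimension. Filter $G$ by $k[X]$-modules, and take finite graded free resolutions of these over $k[X]$. This reduces us to $G=k[X](-a)$. As $A/\fq$ is Artinian Gorenstein, $\Hom_P(G,P)=k[X](a)$ and the higher Ext modules vanish.
\end{proof}

The Rees module $\cT=\bigoplus_{n\in\mathbb Z}Q^n\tau\,t^n$ is the ideal $\tau\cA$ of $\cA$. Put $E^i=\Ext^i_\cA(\cT,\cA)$. By graded local duality, $E^i$ is, up to a shift, the Matlis dual of $H^{d+1-i}_{\mathfrak M}(\cT)$, where $\mathfrak M$ is the graded maximal ideal.

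A homomorphism $\cT\to\cA$ of degree $n$ is the same as an $A$-linear map $\tau\to\fq^n$. By Lemma \ref{lem:dual} and Proposition \ref{prop:embed},
\begin{equation}\label{eq:E0}
E^0_n=\{f\in\Rb:f\tau\subseteq\fq^n\},\qquad E^0_n\cap R=(Q^n)^*.
\end{equation}
So $E^0$ contains $\cR^*=\bigoplus_{n\in\mathbb Z}(Q^n)^*t^n$. When $R$ is normal they are equal, and $\cR^*$ is a shift of the canonical module of $\cT$. Define
\begin{equation}\label{eq:eps}
W^0=E^0/\cR^*,\qquad W^i=E^i\ \ (i\ge1),\qquad\varepsilon_j(Q)=\sum_{i=0}^{j-1}(-1)^i\varepsilon_j(W^i).
\end{equation}

\begin{theorem}[Reciprocity]\label{thm:recip}
Write $\sum_{n\ge0}\ell(Q^n\tau/Q^{n+1}\tau)z^n=g(z)/(1-z)^d$. Then
$$\sum_{n\ge0}\ell\bigl((Q^n)^*/(Q^{n+1})^*\bigr)z^n=\frac{g(z^{-1})}{(1-z)^d}-\sum_{i=0}^d(-1)^i\chi(W^i).$$
Moreover, $\varepsilon_j(W^i)=0$ for $1\le j\le i$.
\end{theorem}

\begin{proof}
For $i\ge1$ we have $W^i=\Ext_\cA^{i+1}(\cA/\cT,\cA)$. Since $\cA$ is Gorenstein, this module vanishes at all primes of height at most $i$. So $W^i=0$ for $i>d$, and the last assertion follows from Lemma \ref{lem:series}(1).

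Let $G=\cT/u\cT=\gr_Q(\tau)$. The element $u$ is regular on $\cT$ and on $\cA$, so $\Ext^i_\cA(\cT,P)=\Ext^i_P(G,P)$. Apply $\Hom_\cA(\cT,-)$ to $0\to\cA(1)\xrightarrow{u}\cA\to P\to0$. We obtain exact sequences
$$0\to\coker(E^i_{n+1}\xrightarrow{u}E^i_n)\to\Ext_P^i(G,P)_n\to\ker(E^{i+1}_{n+1}\xrightarrow{u}E^{i+1}_n)\to0,$$
and $u$ is injective on $E^0$. Taking the alternating sum and using Lemma \ref{lem:series}(2), we get
$$\sum_i(-1)^i\chi(E^i)=\frac{g(z^{-1})}{(1-z)^d}.$$
Finally, $\chi(E^0)=\chi(\cR^*)+\chi(W^0)$, and $\chi(\cR^*)$ is the left side of the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(2)} and {\rm(3)}]
Multiply the formula of Theorem \ref{thm:recip} by $(1-z)^d$, and expand in $w=z-1$. For $j\le d$, the coefficient of $w^j$ on the left is $e_j^*(Q)$. Since $z^{-1}-1=-w/(1+w)$,
$$g(z^{-1})\equiv\sum_{i=0}^de_i(Q;\tau)\frac{(-w)^i}{(1+w)^i}\pmod{w^{d+1}}.$$
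For $1\le i\le j$, the coefficient of $w^j$ in $(-w)^i(1+w)^{-i}$ is $(-1)^j\binom{j-1}{i-1}$. This proves the formula in (3).

Suppose that $R$ is normal and $\cT$ is Cohen-Macaulay in the stated range. Then $W^0=0$. Let $\fp$ be a prime of $\cA$ of height at most $j$. A nonzero ideal of $\cA_\fp$ has full dimension, so $\cT_\fp$ is zero or maximal Cohen-Macaulay. Hence $W^i_\fp=0$ for $i\ge1$, and $\varepsilon_j(Q)=0$ by Lemma \ref{lem:series}(1).

For (2), note that by \eqref{eq:E0} the modules $W^0_n$ form a descending filtration of $\Rb/R$, with $W^0_n=\Rb/R$ for $n\le0$. It is a good $Q$-filtration, because $W^0$ is finite over $\cA$. As $\dim\Rb/R<d$, we get $\chi(W^0)=v(z)/(1-z)^{d-1}$ for a polynomial $v$ with $v(1)=e'(Q;\Rb/R)$. Thus $\varepsilon_1(Q)=-e'(Q;\Rb/R)$, and (2) is the case $j=1$ of (3).
\end{proof}

\section{On the equality $e_1^*(Q)=b_1$ and local cohomology}\label{sec:equality}

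We now apply the ordinary theory of Section \ref{sec:prel} to the ring $\Rs$.

\begin{proof}[Proof of Theorem \ref{thm:range}]
Write $Q=\fq R$ and $\fQ=\fq\Rs$. By Theorem \ref{thm:transfer}, $\Rs$ is generalized Cohen-Macaulay, $\gamma_i(\Rs)=b_i$ and $\Delta_\fQ=\delta_Q$. In particular, $\delta_Q(1)=\beta(1)$ if and only if $\fQ$ is standard.

(1) Theorem \ref{thm:gcm}(1) gives $\delta_Q\le\beta$, and the coefficients of $n^{d-1}$ give $e_1^*(Q)\le b_1$. If $Q$ lies in a high power of $\fm$, then $\fQ$ can be chosen standard by Lemma \ref{lem:lift}.

(2) and (4). Suppose that $e_1^*(Q)=b_1$, and put $D=\Rs/H^0(\Rs)$. Then $\gamma_i(D)=b_i$ for $i<d$, and $\gamma_d(D)=0$. By \eqref{eq:AR}, $e_1(\fQ D)=e_1(\fQ)=-b_1$. So $\fQ D$ is standard by Theorem \ref{thm:gcm}(3). For large $n$ we obtain
$$\delta_Q(n)=\Delta_{\fQ D}(n)+\ell(H^0(\Rs))=\beta(n),$$
which proves (2). If $\depth R\ge2$, then $D=\Rs$, so $\fQ$ itself is standard. Conversely, if $\fQ$ is standard, then $\delta_Q=\beta$ and $e_1^*(Q)=b_1$. This proves (4).

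(3) Here $\fQ$ is standard, so $\delta_Q=\beta$. We claim that $Q$ is standard in $R$. For $1\le i\le d-1$, the connecting maps of \eqref{eq:ses} give a commutative square
$$\begin{array}{ccc}
H^{i-1}(\fq;C)&\longrightarrow&H^i(\fq;R)\\
\downarrow&&\downarrow\\
H^{i-1}(C)&\xrightarrow{\ \cong\ }&H^i(R).
\end{array}$$
The left map is surjective, by Theorem \ref{thm:gcm}(2) for $\Rs=A\oplus C$. Hence so is the right map. Since also $H^0(R)=0$, the claim follows from the same criterion.

Put $c_0=\sum_{j=1}^d\binom{d-1}{j-1}h^j=\delta_Q(1)$ and $c_i=\gamma_i(R)$ for $1\le i\le d$. Thus $c_d=0$, and $e_i(Q)=(-1)^ic_i$ for $i\ge1$ by the claim. Pascal's rule gives $b_i=c_{i-1}-c_i$ for $1\le i\le d$. Together with $e_i^*(Q)=(-1)^{i-1}b_i$, this yields all the formulas of Theorem \ref{thm:DQV}. It also gives
$$\beta(n+1)=c_0\binom{n+d-1}{d-1}-\sum_{i=1}^{d}c_i\binom{n+d-1-i}{d-i}=c_0\binom{n+d-1}{d-1}-\Delta_Q(n).$$
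Since $\delta_Q=\beta$, this can be rewritten as
$$\ell(R/(Q^{n+1})^*)=\ell(R/Q^n)+\ell(R/Q^*)\binom{n+d-1}{d-1}.$$
The right side is at least $\ell(R/Q^nQ^*)$, because $Q^n$ is generated by $\binom{n+d-1}{d-1}$ elements. As $Q^nQ^*\subseteq(Q^{n+1})^*$, the two ideals are equal.
\end{proof}

Recall from \cite{HH94b} that the $S_2$-ification $S$ consists of the elements $f\in\Rb$ for which $(R:_Rf)$ is the unit ideal or has height at least two. So $S/R$ is the largest submodule of $\Rb/R$ of dimension at most $d-2$.

\begin{proof}[Proof of Theorem \ref{thm:sup}]
(1) By Lemma \ref{lem:dual} we may regard $R\subseteq S\subseteq\Rb$ as submodules of $A^\nu$. Consider the quotients
$$D=A\ltimes(A^\nu/S),\qquad D'=A\ltimes(A^\nu/\Rb)$$
of $\Rs$. The ring $D'$ is unmixed, because it embeds in a free $A$-module. For every parameter ideal $\fQ$ of $\Rs$, with image $Q$ in $R$, Theorem \ref{thm:transfer} and \eqref{eq:AR} give
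\begin{equation}\label{eq:DD}
e_1^*(Q)=-e_1(\fQ D)=-e_1(\fQ D')+e'(Q;\Rb/R).
\end{equation}
By Lemma \ref{lem:lift}, all parameter ideals of $R$ and of $D$ arise in this way. Since $H^d(R)\cong H^d_\fm(S)$, the argument for Theorem \ref{thm:transfer}(1) shows that
$$H^{j-1}(D)\cong H^j_\fm(S)\quad(1\le j\le d-1),\qquad H^{d-1}(D)\cong Z.$$
So the right side of the stated formula is finite if and only if $D$ is generalized Cohen-Macaulay. In that case it equals $\gamma_1(D)$, which is the maximum of $-e_1(\fQ D)$ by Theorem \ref{thm:gcm}(1).

It remains to show that $D$ is generalized Cohen-Macaulay if $e_1^*(Q)$ is bounded above. Both terms on the right of \eqref{eq:DD} are nonnegative, by Theorem \ref{thm:finite}(1). Replacing the generators of $Q$ by their $s$th powers multiplies $e'(Q;\Rb/R)$ by $s^{d-1}$. So this number is zero, and $\dim\Rb/R\le d-2$. Thus $S=\Rb$, and $D=D'$ is unmixed. Now apply Theorem \ref{thm:finite}(2).

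(2) The first and third conditions are equivalent by Theorems \ref{thm:transfer} and \ref{thm:finite}(3), and the second clearly implies the third. Assume the first and third. By Theorem \ref{thm:gcm}(4) for $\Rs$, there is an $n_0$ such that the functions $\delta_Q$ have only finitely many restrictions to $n\ge n_0$. For $1\le n<n_0$ we have $0\le\delta_Q(n)\le\beta(n)$, by Theorems \ref{thm:macaulay} and \ref{thm:range}. This gives the second condition.

(3) By the main theorem of \cite{MQ22}, $\fm Q^*\subseteq Q$ for all $Q$ if and only if $\delta_Q(1)$ is independent of $Q$. If $\delta_Q(1)$ is constant, then $\Rs$ is Buchsbaum, so all the $h^j$ are finite. If $e_1^*(Q)$ is constant, they are finite by (1), since $S=R$ and $h^1=0$. So in either case Theorem \ref{thm:range} applies. By its part (1), the constant value must be $\beta(1)$ in the first case and $b_1$ in the second. Its part (4) now shows that the two conditions are equivalent.
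\end{proof}

\begin{remark}
The arguments also apply to the big Cohen-Macaulay Hilbert coefficients of \cite{MQ24}, in any characteristic. Let $B$ be a product of balanced big Cohen-Macaulay algebras, one over each factor of $\Rb$. Replace $I^*$ by $IB\cap R$, and $Z$ by the kernel of $H^d_\fm(R)\to H^d_\fm(B)$. The analogues of Theorem \ref{thm:tc}(1) and (2) are immediate, and $IB\cap R\subseteq\overline I$ by the proof of \cite[Lemma 2.1]{MQ24}. The proofs of Theorems \ref{thm:main}, \ref{thm:range} and \ref{thm:sup}(1) then go through unchanged, provided that the hypothesis of Theorem \ref{thm:range} is read as the finiteness of all the $h^j$.
\end{remark}

\section{Examples}\label{sec:examples}

The first two examples use completions of graded hypersurfaces $T$ of dimension two with isolated singularities. For $p\gg0$, the strong vanishing theorem \cite[Theorem 6.4]{Hu98} gives
$$(f_1,f_2)^*=(f_1,f_2)+T_{\ge\deg f_1+\deg f_2}$$
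for homogeneous parameters $f_1,f_2$. Equivalently, the tight closure of zero in $H^2(T)$ is the part of nonnegative degree.

\begin{example}\label{ex:double}
Let $R=k[[x,y,z]]/(z^2-x^{2r}-y^{2r})$, with $r\ge2$ and $p\gg0$, and let $Q=(x,y)$. Give $x,y,z$ the degrees $1,1,r$. The $a$-invariant is $r-2$. So, identifying $\omega$ with $R$,
$$\tau=R_{\ge r-1}=(x,y)^{r-1}k[[x,y]]\oplus z\,k[[x,y]],\qquad\ell(\tau/Q^n\tau)=2\binom{n+1}2+(r-1)n .$$
Since $R$ is normal, Theorem \ref{thm:main}(2) gives $e_1^*(Q)=r-1$. On the other hand $Q^*=\fm$, so
$$e_0(Q)-\ell(R/Q^*)+e_1(Q)=1,\qquad b_1=\ell(R/\tau)=\binom r2 .$$
For $r\ge3$, both expressions for $e_1^*(Q)$ in Theorem \ref{thm:DQV} therefore fail, by amounts that are unbounded in $r$.

For $r=2$, Theorem \ref{thm:range}(2) gives $e_2^*(Q)=0$, while $e_1(Q;\tau)+e_2(Q;\tau)=-1$. So $\varepsilon_2(Q)\ne0$.
\end{example}

\begin{example}\label{ex:cubic}
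We show that Theorem \ref{thm:range}(3) covers ideals that are not generated by parameter test elements. Let $T=k[[x,y,z]]/(x^3+y^3+z^3)$ with $p\gg0$, and consider the subring
$$R=k+zT+T_2+T_{\ge4}.$$
The quotient $T/R$ consists of the parts of degrees $1$ and $3$ of $T/zT$. Hence $h^1=\ell(T/R)=5$. Also $H^2(R)=H^2(T)$ and $R^+=T^+$, so $h^2=1$ and $\beta(1)=6$.

Let $Q=(z,x^4)R$. Then $e_0(Q)=12$. The ideal $(QT)^*=QT+T_{\ge5}$ has colength $11$ in $T$ and is contained in $R$, so it equals $Q^*$. Thus $\ell(R/Q^*)=6$ and $\delta_Q(1)=6=\beta(1)$. All the formulas of Theorem \ref{thm:DQV} hold for $Q$, and
$$H_Q^*(n)=12\binom{n+1}2-n-5\qquad\text{for all }n\ge1.$$

However, $z\in Q$ is not a parameter test element. Indeed, $xyz^2$ lies in the tight closure of $(x^2,y^2)R$. Suppose that $z\cdot xyz^2\in(x^2,y^2)R$. Compare the terms of degree $5$, use $R_3=zT_2$, and cancel $z$. This gives $xyz^2\in(x^2,y^2)T$. But $xyz^2$ is nonzero in $T/(x^2,y^2)=k[x,y,z]/(x^2,y^2,z^3)$.
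\end{example}

\begin{example}
The depth hypothesis in Theorem \ref{thm:range}(4) is needed. Let $\fn$ be the maximal ideal of $A_0=k[[x_1,\dots,x_d]]$, and let
$$R=\{(a,b)\in A_0\times A_0:a-b\in\fn^2\},\qquad Q=\fn R.$$
Then $h^1=d+1$, and the other $h^j$ vanish. By the computation in the proof of Theorem \ref{thm:macaulay}, $\delta_Q(1)=1$ and $\delta_Q(n)=d+1$ for $n\ge2$. Thus $e_1^*(Q)=0=b_1$, but $\delta_Q(1)<\beta(1)=d+1$.
\end{example}

\end{document}
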